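# Mass lumping of every order on simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipoint flux and stress methods use the vertex quadrature rule to invert a mass matrix by independent solves at the mesh vertices. We extend this mechanism to every polynomial degree and dimension. The extension applies, without enrichment, to Lagrange, Brezzi–Douglas–Marini (BDM), second-kind Nédélec and Hu–Zhang elements, and to all spaces $\mathcal P_r\Lambda^k$. Its consistency error is equivalent to an elementwise best-approximation error, with constants independent of the mesh, the degree and coefficient jumps. This gives local coderivatives of every order on simplices, multipoint flux and stress methods of every order, and explicit conforming wave and Maxwell schemes. We also prove that classical nodal mass-lumped elements with positive weights exist for every degree and dimension.

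## 1. Introduction

Ambartsumyan, Khattatov, Nordbotten and Yotov [1], following [2, 3], attach the degrees of freedom of a piecewise linear stress to the vertices and integrate with the vertex rule. The stress can then be eliminated vertex by vertex. We use this idea to solve a problem that [1] does not consider.

> **Problem.** For conforming simplicial elements of arbitrary degree $r$, find an inner product that is uniformly equivalent to the $L^2$ product, is consistent to order $r$, and has a mass matrix with a local inverse.

On tensor-product cells, Gauss–Lobatto quadrature provides such inner products.

### Previous results

The best results known to me on simplices are the following.

- **Differential forms.** Lee and Winther [4] construct first-order methods with local coderivatives for the Hodge Laplacian. Egger and Radu reach second order in $H(\mathrm{div})$ and $H(\mathrm{curl})$ [5, 6]. The arbitrary-order constructions [7, 8] need quadrilateral, hexahedral or cubical cells.
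- **Nodal $H^1$ elements.** Enriched elements with positive weights [9, 10] are found one at a time, by solving polynomial systems. Mulder's July 2026 account [11] lists degrees up to 9 on triangles, 4 on tetrahedra and 3 on the 4-simplex. Enriched, mass-lumped symmetric stress elements on triangles appear in [12].
- **Unenriched elements.** Appleton and Helenbrook [13] show that the standard higher-degree space on triangles has no diagonal mass matrix that is exact on degree $r-1$. They give a nonsymmetric, triangular substitute for $r=3$.
- **Other approaches.** Staggered discontinuous Galerkin and dual cell methods reach every order with different spaces on subdivided meshes [14, 15]. Broken-space methods have local coderivatives, and their convergence theory assumes moment-preserving projections [16]. The recent sparse approximate inverse [17] covers all conforming spaces, but it is a preconditioner, and no degree-independent bound is proved for it.

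### What is new

Theorem 1 solves the problem on the standard spaces of complete polynomials. Sections 5 and 6 derive the resulting methods and their error bounds. Theorem 2 solves the classical, strictly diagonal version of the problem, in which enrichment is allowed.

The starting point is a reading of the vertex rule that does not involve quadrature. A piecewise linear field is a sum $v=\sum_z\lambda_zw_z$, where $\lambda_z$ is the hat function of the vertex $z$ and $w_z$ is piecewise constant around $z$. The vertex rule applied to $|v|^2$ equals $\sum_z\int\lambda_z|w_z|^2$. In higher degree the decomposition is not unique, so we minimize over it.

For scalar Lagrange elements with unit coefficient, the resulting inverse is an operator that Diening, Storn and Tscherpel [18] introduced to study the stability of the $L^2$ projection. In that case they proved the bound in Theorem 1(b) and exactness on continuous functions of degree $r-1$. Lemma 3(i)–(ii) is essentially their decomposition. The extension to vector and tensor spaces, the identification with the classical quadrature rules, and the applications are new. The consistency estimate in Theorem 1(c) is new even for scalars. It rests on a uniformly stable degree reduction in every dimension (Lemma 4). Li and Zheng [19] obtained such a reduction on triangles by a different method.

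## 2. Main results

Let $\mathcal T$ be a conforming simplicial mesh of a bounded Lipschitz polyhedron $\Omega\subset\mathbb R^n$, and let $r\ge1$. Shape regularity is assumed only where we quote convergence as $h\to0$.

Let $X$ be a finite-dimensional Euclidean space. For each face $f$ of the mesh, of any dimension less than $n$, fix a linear subspace $C_f\subset\prod_{T\supset f}X$. An $X$-valued piecewise polynomial $v=(v_T)$ is *admissible on $f$* if
$$(v_T(x))_{T\supset f}\in C_f\qquad\text{for all }x\in f.$$
Define two kinds of spaces:

- $V$ consists of the piecewise polynomials of degree at most $r$ that are admissible on every face.
- For a vertex $z$, $W_z$ consists of the piecewise polynomials of degree at most $r-1$, on the cells containing $z$, that are admissible on every face containing $z$.

Since $\lambda_z$ vanishes on all other faces, $\lambda_zW_z\subset V$.

Continuity of values, of tangential components or of normal components gives the Lagrange, second-kind Nédélec and BDM spaces. Continuity of traces of $k$-forms gives $\mathcal P_r\Lambda^k$. The Hu–Zhang space [21] consists of the symmetric matrix fields $\tau$ for which $\tau\nu$ is single-valued on $f$ whenever $\nu$ is normal to $f$. Homogeneous essential boundary conditions are also constraints of this form.

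Let $A(x)$ be a measurable, symmetric positive definite coefficient on $X$. Assume
$$\bar A\le A\le\kappa\bar A$$
for some piecewise constant, positive definite $\bar A$. For piecewise constant $A$ we take $\kappa=1$, whatever its jumps and anisotropy. Set
$$a(u,v)=\int_\Omega Au\cdot v,\qquad \|u\|_a^2=a(u,u),\qquad E(u)=\inf_q\|u-q\|_a,$$
where $q$ ranges over *discontinuous* piecewise polynomials of degree at most $r-1$. Thus $E(u)=O(h^r)$ if $u$ is piecewise $H^r$.

For $v\in V$ define
$$\|v\|_h^2=\min\Big\{\sum_z\int\lambda_z\,Aw_z\cdot w_z\ :\ w_z\in W_z,\ \sum_z\lambda_zw_z=v\Big\}.\tag{1}$$

**Theorem 1.** *Formula (1) defines an inner product $a_h$ on $V$. Write $s=a_h-a$.*

**(a) Local inverse.** *For $\ell\in V'$, the solution of $a_h(u,\cdot)=\ell$ is $u=\sum_z\lambda_zw_z$, where the $w_z\in W_z$ solve the independent problems*
$$\int\lambda_z\,Aw_z\cdot y=\ell(\lambda_zy)\qquad\text{for all }y\in W_z.\tag{2}$$

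**(b) Stability.** *For all $v\in V$,*
$$\|v\|_a^2\le\|v\|_h^2\le\big(1+\kappa(1+n/r)\big)\|v\|_a^2 .$$

**(c) Consistency.** *There is a constant $C_n$, depending only on $n$, such that*
$$\kappa^{-1}(1+n/r)\,E(v)^2\le s(v,v)\le C_n\kappa\,E(v)^2\qquad\text{for all }v\in V.$$
*In particular, $|s(u,v)|\le C_n\kappa E(u)E(v)$ for $u,v\in V$.*

**(d) Classical cases.** *Let $A$ be piecewise constant. If $r=1$, then $a_h$ is the vertex rule. If $n=1$, it is the $(r+1)$-point Gauss–Lobatto rule.*

In matrix form, (a) reads
$$M_h^{-1}=\sum_zJ_zM_z^{-1}J_z^{\mathsf T},$$
where $M_z$ is the matrix of (2) and $J_z$ represents multiplication by $\lambda_z$. The matrix $M_h$ need not be sparse and is never formed.

For the second result, let $T$ be an $n$-simplex with barycentric coordinates $\lambda_0,\dots,\lambda_n$. Let $\mathcal N_N=\{x\in T:N\lambda_i(x)\in\mathbb Z\text{ for all }i\}$ be its Lagrange lattice of order $N$.

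**Theorem 2.** *Let $n,r\ge1$.*

**(a)** *There are an integer $N$, weights $\omega_x>0$ for $x\in\mathcal N_N$, and a polynomial space $U\supset\mathcal P_r$, all invariant under vertex permutations, with these properties:*

- *The values on $\mathcal N_N$ are unisolvent for $U$.*
- *Each $u\in U$ agrees on $\partial T$ with its Lagrange interpolant of degree $N$.*
- *$\sum_x\omega_x\,q(x)u(x)=\int_Tqu$ for all $q\in\mathcal P_r$ and $u\in U$.*

**(b)** *The space $U=\mathcal P_r+\lambda_0\cdots\lambda_n\mathcal P_{r-1}$ has degrees of freedom consisting of the values on $\mathcal N_r\cap\partial T$ and $\dim\mathcal P_{r-1}$ further functionals. It has an inner product that is diagonal in these degrees of freedom and agrees with the $L^2$ product on $\mathcal P_{r-1}\times U$.*

Part (a) exceeds the accuracy criterion of [10, 11], which requires exactness on $\mathcal P_{r-2}\cdot U$. Its elements are large. Part (b) needs only a small interior enrichment, but its additional degrees of freedom are not point values.

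## 3. Two lemmas on a simplex

In this section polynomials are scalar and $\|\cdot\|$ is the $L^2(T)$ norm. All statements are affine invariant, so we identify $T$ with $\{\lambda\in\mathbb R_+^{n+1}:\sum\lambda_i=1\}$, with measure $d\lambda=d\lambda_1\cdots d\lambda_n$.

For $q\in\mathcal P_r$, let $\hat q$ be its homogeneous extension of degree $r$ to $\mathbb R^{n+1}$. Let $q^\perp$ be the component of $q$ orthogonal to $\mathcal P_{r-1}$.

Put $\partial_{ij}=\partial_i-\partial_j$. The Legendre and Kimura operators on $T$ are
$$\mathcal L=\sum_{i<j}\partial_{ij}\,\lambda_i\lambda_j\,\partial_{ij},\qquad \mathcal K=\sum_{i<j}\lambda_i\lambda_j\,\partial_{ij}^2 .$$
On $\mathbb R^{n+1}$ define
$$\mathcal G=\sum_ix_i\partial_i^2,\qquad \mathcal H=\sum_i(x_i\partial_i^2+\partial_i).$$
Both $\mathcal G$ and $\mathcal H$ lower the degree by one. On $T$ we have
$$\mathcal K=\mathcal G-\sum_{i,j}\lambda_i\lambda_j\partial_i\partial_j,\qquad \mathcal L-\mathcal K=\sum_i(1-(n+1)\lambda_i)\partial_i .$$
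For $Q$ homogeneous of degree $m$, Euler's identity therefore gives
$$\mathcal KQ=\mathcal GQ-m(m-1)Q,\qquad \mathcal LQ=\mathcal HQ-m(m+n)Q\qquad\text{on }T.\tag{3}$$

The vector field $\lambda_i\lambda_j(e_i-e_j)$ is tangent to $\partial T$. Integration by parts thus produces no boundary terms, and $\mathcal L$ is symmetric. By (3), $\mathcal L+m(m+n)$ maps $\mathcal P_m$ into $\mathcal P_{m-1}$. Hence
$$\mathcal L=-m(m+n)\quad\text{on }\mathcal P_m\cap\mathcal P_{m-1}^\perp.\tag{4}$$

Let $z_i$ be the $i$th vertex. For $q\in\mathcal P_r$ define
$$D_iq=\tfrac1r\,\partial_i\hat q\big|_T=q+\tfrac1r(z_i-x)\cdot\nabla q\ \in\mathcal P_{r-1}.$$

**Lemma 3.** *Let $q\in\mathcal P_r$.*

*(i) We have $q=\sum_i\lambda_iD_iq$, and $D_i$ commutes with restriction to every face containing $z_i$.*

*(ii) We have $\sum_i\int_T\lambda_i(D_iq-q)^2\le(1+n/r)\|q\|^2$, with equality if $q=q^\perp$.*

*(iii) If $q=\sum_i\lambda_iw_i$ with $w_i\in\mathcal P_{r-1}$, then $\sum_i\int_T\lambda_i(w_i-q)^2\ge(1+n/r)\|q^\perp\|^2$.*

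*Proof.* (i) The first claim is Euler's identity. On a face containing $z_i$, the direction $z_i-x$ is tangential, which gives the second.

(ii) By (i) and the pairwise formula for a variance,
$$\sum_i\lambda_i(D_iq-q)^2=\sum_{i<j}\lambda_i\lambda_j(D_iq-D_jq)^2=r^{-2}\sum_{i<j}\lambda_i\lambda_j(\partial_{ij}q)^2 .$$
The integral of the right side is $-r^{-2}\int_Tq\,\mathcal Lq$. Now apply (4).

(iii) Put $p=q^\perp$ and $g_i=D_ip-p$, so that $\sum_i\lambda_ig_i=0$. The field $\lambda_i(x-z_i)$ is tangent to $\partial T$. Also, $\operatorname{div}((x-z_i)y)-(r+n)y\in\mathcal P_{r-1}$ for every $y\in\mathcal P_r$. Therefore
$$\int_T\lambda_iw_ig_i=\frac1r\int_Tp\,\operatorname{div}\big((x-z_i)\lambda_iw_i\big)=\Big(1+\frac nr\Big)\int_Tp\,\lambda_iw_i .$$
Summing over $i$ gives
$$\sum_i\int_T\lambda_i(w_i-q)g_i=(1+n/r)\|p\|^2.$$
By (ii), $\sum_i\int_T\lambda_ig_i^2=(1+n/r)\|p\|^2$. The Cauchy–Schwarz inequality completes the proof. ∎

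The orthogonal projection onto $\mathcal P_{r-1}$ does not preserve continuity between cells. The next lemma gives a projection that does, with an error that is comparable uniformly in $r$.

**Lemma 4.** *Let $r\ge2$. On every simplex there is a linear map $R:\mathcal P_r\to\mathcal P_r$ such that these maps commute with restriction to faces, and*
$$q-Rq\in\mathcal P_{r-1},\qquad \|Rq\|^2\le c_n\|q^\perp\|^2 .$$
*The constant $c_n$ depends only on $n$.*

*Proof.* **Step 1: definition.** By (3), the eigenvalues of $\mathcal K$ on $\mathcal P_{r-1}$ are among the numbers $-m(m-1)$ with $0\le m<r$. So $\mathcal K+r(r-1)$ is invertible on $\mathcal P_{r-1}$. It also maps $\mathcal P_r$ into $\mathcal P_{r-1}$. Hence there is a unique
$$Rq\in q+\mathcal P_{r-1}\quad\text{with}\quad(\mathcal K+r(r-1))Rq=0 .$$
On a face, each term of $\mathcal K$ is either tangential or has zero coefficient. Thus $\mathcal K$ restricts to the Kimura operator of that face, and by uniqueness $R$ commutes with restriction. Uniqueness also gives $Rq=Rp$, where $p=q^\perp$.

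For the finitely many $r$ with $2r<n+4$, the bound follows from finite dimensionality. Assume from now on that $2r\ge n+4$.

**Step 2: an integral formula.** We claim that on $T$
$$Rp=\sum_{j=0}^{r-1}\alpha_j\,\mathcal G^j\hat p,\qquad \alpha_j=\frac{(-1)^j(2r-2-j)!}{j!\,(2r-2)!}.$$
The sum lies in $p+\mathcal P_{r-1}$. By (3),
$$(\mathcal K+r(r-1))\,\mathcal G^j\hat p=\mathcal G^{j+1}\hat p+j(2r-1-j)\,\mathcal G^j\hat p .$$
We have $j(2r-1-j)\alpha_j=-\alpha_{j-1}$, and $\mathcal G^r\hat p=0$ because $\mathcal G$ annihilates linear functions. So the terms cancel, which proves the claim.

Put $\Phi=e^{-\mathcal G}\hat p$, a finite sum. Since $\mathcal G^j\hat p$ is homogeneous of degree $r-j$, the claim can be written as
$$Rp(\lambda)=\frac1{(2r-2)!}\int_0^\infty\Phi(t\lambda)\,t^{r-2}e^{-t}\,dt .\tag{5}$$

**Step 3: a bound for $\Phi$.** Let $\|\cdot\|_*$ be the $L^2$ norm on $\mathbb R_+^{n+1}$ with weight $e^{-x_0-\dots-x_n}$. Products of the Laguerre polynomials
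$$L_m(x)=\sum_{l=0}^m(-1)^l\binom ml\frac{x^l}{l!}$$
are orthonormal for this norm. In one variable, $\mathcal Hx^m=m^2x^{m-1}$ and $\mathcal Gx^m=m(m-1)x^{m-1}$. With $L_{-1}=0$, this gives
$$e^{-\mathcal H}x^m=(-1)^mm!\,L_m,\qquad e^{-\mathcal G}x^m=(-1)^mm!\,(L_m-L_{m-1}).$$
Let $S_i$ be the shift $L_m\mapsto L_{m-1}$ in the $i$th variable. It is a contraction for $\|\cdot\|_*$. On polynomials in $n+1$ variables we obtain
$$e^{-\mathcal G}=\prod_{i=0}^n(I-S_i)\;e^{-\mathcal H}.$$
By (3) and (4), $\mathcal H\hat p$ vanishes on $T$. By homogeneity it vanishes identically, so $e^{-\mathcal H}\hat p=\hat p$. In the coordinates $x=t\lambda$ we have $dx=t^n\,dt\,d\lambda$. Consequently
$$\|\Phi\|_*^2\le4^{n+1}\|\hat p\|_*^2=4^{n+1}(2r+n)!\,\|p\|^2 .\tag{6}$$

**Step 4: conclusion.** The Cauchy–Schwarz inequality in (5) gives
$$|Rp(\lambda)|^2\le\frac{(2r-n-4)!}{((2r-2)!)^2}\int_0^\infty\Phi(t\lambda)^2\,t^ne^{-t}\,dt .$$
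Integrating over $T$ and using (6),
$$\|Rp\|^2\le4^{n+1}\prod_{i=1}^{n+2}\frac{2r-2+i}{2r-n-4+i}\;\|p\|^2\le4^{n+1}\binom{2n+4}{n+2}\|p\|^2 .$$
The last step holds because each factor is at most $(n+2+i)/i$. ∎

## 4. Proof of Theorem 1

**Admissibility is preserved.** Apply $D_z$ and $R$ cell by cell and component by component. Admissibility on $f$ says that the tuple $(v_T|_f)_{T\supset f}$ lies in $\mathcal P_r(f)\otimes C_f$. A scalar operator that commutes with restriction to $f$ acts on this tuple through the first tensor factor only. It therefore preserves admissibility on $f$. Hence, for $v\in V$,
$$D_zv\in W_z,\qquad\text{and}\qquad Rv\in V\ \text{ if } r\ge2.$$

**Part (a).** Give $W=\bigoplus_zW_z$ the inner product $(w,y)_W=\sum_z\int\lambda_zAw_z\cdot y_z$, and let $Jw=\sum_z\lambda_zw_z$. By Lemma 3(i), $J:W\to V$ is onto. So (1) is a Hilbert quotient norm, and its minimizers are the elements of $(\ker J)^\perp$.

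The solution $w$ of (2) satisfies $(w,y)_W=\ell(Jy)$ for all $y\in W$. In particular $w\perp\ker J$. If $y$ is the minimizer for $v\in V$, then
$$a_h(Jw,v)=(w,y)_W=\ell(v).$$

**A formula for $s$.** Using $\sum_z\lambda_z=1$ and expanding the square, we get
$$s(v,v)=\min_{Jw=v}\ \sum_z\int\lambda_z\,A(w_z-v)\cdot(w_z-v)\ \ge0 .\tag{7}$$
This expression is monotone in $A$. Denote by bars the quantities built from $\bar A$. Then
$$\bar s\le s\le\kappa\bar s,\qquad \bar a\le a,\qquad \bar E^2\le E^2\le\kappa\bar E^2.$$
It therefore suffices to prove (b) and (c) for piecewise constant $A$. On each cell, choose an $A$-orthonormal basis of $X$. The scalar estimates of Section 3 then apply to each component.

**Part (b).** Take $w_z=D_zv$ in (7) and apply Lemma 3(ii).

**Part (c).** The lower bound is Lemma 3(iii), summed over the cells.

For the upper bound with $r\ge2$, take
$$w_z=(v-Rv)+D_zRv\in W_z .$$
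Then $Jw=v$ and $w_z-v=D_zRv-Rv$. Lemmas 3(ii) and 4 give
$$s(v,v)\le(1+n/r)\|Rv\|_a^2\le(n+1)c_nE(v)^2 .$$
For $r=1$, take $w_z=D_zv$. The difference $D_zv-v$ is unchanged when a constant is subtracted from $v$ on each cell. So Lemma 3(ii) gives $s(v,v)\le(n+1)E(v)^2$.

The bound on $s(u,v)$ follows by Cauchy–Schwarz, since $s$ is nonnegative.

**Part (d).** If $r=1$, the only decomposition is $w_z|_T=v_T(z)$, and $\int_T\lambda_z=|T|/(n+1)$. This is the vertex rule.

If $n=1$, put $w_z=(v-v^\perp)+D_zv^\perp$ on each cell. This has degree at most $r-1$ and the same value at $z$ as $v$, so $w_z\in W_z$. By Lemma 3(ii) it attains the lower bound in (c). Hence
$$\|v\|_h^2=\|v-v^\perp\|_a^2+(2+1/r)\|v^\perp\|_a^2 .$$
The Gauss–Lobatto rule gives the same value. It is exact to degree $2r-1$, and on $[-1,1]$ it assigns $2/r$, instead of $2/(2r+1)$, to the square of the $r$th Legendre polynomial. ∎

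## 5. Local coderivatives and multipoint methods

Let $Y$ be finite-dimensional. Let $b$ and $c$ be bilinear forms on $V\times Y$ and $Y\times Y$, with $c(y,y)\ge0$. Consider a uniquely solvable Galerkin problem for $(\tilde\sigma,\tilde y)\in V\times Y$:
$$\begin{aligned}a(\tilde\sigma,\tau)-b(\tau,\tilde y)&=G(\tau)&&\text{for all }\tau\in V,\\ b(\tilde\sigma,y)+c(\tilde y,y)&=F(y)&&\text{for all }y\in Y.\end{aligned}\tag{8}$$
The *lumped problem* replaces $a$ by $a_h$.

**Theorem 5.** *The lumped problem has a unique solution $(\sigma_h,y_h)$. For any $\sigma\in L^2(\Omega;X)$, put $\eta=\|\sigma-\tilde\sigma\|_a+E(\sigma)$. Then*
$$\|\sigma_h-\tilde\sigma\|_a\le\tfrac12\sqrt{C_n\kappa}\;\eta .$$
*Moreover, $(\sigma_h-\tilde\sigma,\,y_h-\tilde y)$ solves (8) with $F$ replaced by $0$ and $G$ replaced by a functional $G'$ satisfying*
$$|G'(\tau)|\le C_n\kappa\,\eta\,E(\tau)\le C_n\kappa\,\eta\,\|\tau\|_a .$$

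*Proof.* For zero data, testing with the solution gives $\|\sigma_h\|_h^2+c(y_h,y_h)=0$. So $\sigma_h=0$. Then $(0,y_h)$ solves (8) with zero data, and $y_h=0$. This proves unique solvability.

Put $e=\sigma_h-\tilde\sigma$ and $\epsilon=y_h-\tilde y$. By subtraction, $(e,\epsilon)$ solves (8) with data $G'=-s(\sigma_h,\cdot)$ and $0$. Write $|v|_s^2=s(v,v)$. Testing with $(e,\epsilon)$ gives
$$\|e\|_a^2+c(\epsilon,\epsilon)+|\sigma_h|_s^2=s(\sigma_h,\tilde\sigma)\le|\sigma_h|_s|\tilde\sigma|_s .$$
Hence $|\sigma_h|_s\le|\tilde\sigma|_s$ and $\|e\|_a\le\frac12|\tilde\sigma|_s$. Now use Theorem 1(c) and $E(\tilde\sigma)\le\eta$. ∎

In the following applications, $\sigma$ is the exact solution.

### The Hodge Laplacian

Let $1\le k\le n$ and $A=I$. Take $V=\mathcal P_r\Lambda^{k-1}$ and $Y=\mathcal P_r^-\Lambda^k\times\mathfrak H_h^k$, where $\mathfrak H_h^k$ is the space of discrete harmonic forms. Set
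$$b(\tau,(u,p))=(d\tau,u),\qquad c((u,p),(v,q))=(du,dv)+(p,v)-(u,q).$$
Then (8) is the standard mixed method. On shape-regular meshes it is stable, uniformly in $h$, in the norm $|||\cdot|||$ of $H\Lambda^{k-1}\times H\Lambda^k\times L^2$. For sufficiently smooth solutions its error in that norm is $O(h^r)$ [20].

Applying this stability to the difference in Theorem 5 gives
$$|||(\sigma-\sigma_h,u-u_h,p-p_h)|||\le C\big(|||(\sigma-\tilde\sigma,u-\tilde u,p-\tilde p)|||+E(\sigma)\big)=O(h^r).$$

The discrete coderivative is defined by $a_h(d_h^*u,\tau)=(u,d\tau)$. By (2), its value on a cell $T$ depends only on $u$ on the cells that share a vertex with $T$. This extends the simplicial theorem of Lee and Winther [4] from $r=1$ to every $r$, with the same stencil. The spaces, the exterior derivative and the discrete harmonic forms are unchanged.

### Darcy flow

Take $V=\mathrm{BDM}_r$, discontinuous pressures of degree $r-1$, $b(\tau,y)=(\operatorname{div}\tau,y)$ and $c=0$. Let $A$ be the inverse permeability, and impose Dirichlet data.

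Eliminating the flux by (2) gives the pressure matrix $BM_h^{-1}B^{\mathsf T}$, where $B$ represents $b$. It is symmetric, and it is positive definite because $B$ is onto. It couples only cells that share a vertex. The flux is $H(\mathrm{div})$-conforming and locally conservative. By Theorem 5, flux and pressure converge with order $r$.

The pressure also superconverges. With $e$ and $\epsilon$ as in the proof of Theorem 5, let $(\psi,\phi)$ solve (8) with $G=0$ and $F=(\epsilon,\cdot)$. Then $a(\psi,e)=b(e,\phi)=0$, so
$$\|\epsilon\|_{L^2}^2=b(\psi,\epsilon)=-G'(\psi)\le C_n\kappa\,\eta\,E(\psi).$$
For Lipschitz $A$ and an $H^2$-regular problem, the standard Galerkin error bound gives $E(\psi)\le Ch\|\epsilon\|_{L^2}$. Hence $\|y_h-\tilde y\|_{L^2}=O(h^{r+1})$.

### Elasticity

For $r\ge n+1$, the Hu–Zhang stress space and discontinuous displacements of degree $r-1$ form a stable pair of order $r$ in $H(\mathrm{div})\times L^2$ [21]. Lumping gives a positive definite system for the displacement alone, with the vertex-neighbour stencil. The stress is conforming and *exactly symmetric*, and Theorem 5 preserves the order. For piecewise constant materials $\kappa=1$, so the constants of Theorem 5 do not deteriorate in the incompressible limit.

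The same argument applies to the weakly symmetric elements of [22]. It gives a cell-based displacement–rotation system of every order. For $r=1$ and piecewise constant materials, this is the method MSMFE-0 of [1].

## 6. Explicit wave and Maxwell schemes

Let $g$ be a symmetric nonnegative form on a space $\mathcal V\supset V$ that is a Hilbert space for $a+g$. The main examples are $(\nabla u,\nabla v)$ and $(\operatorname{curl}u,\operatorname{curl}v)$. Let $\Pi$ be the $(a+g)$-orthogonal projection onto $V$.

Suppose that $u\in C^2([0,t_*];\mathcal V)$ solves $a(\ddot u,v)+g(u,v)=F(v)$ for all $v\in\mathcal V$. Define $u_h(t)\in V$ by
$$a_h(\ddot u_h,v)+g(u_h,v)=F(v)\quad(v\in V),\qquad u_h(0)=\Pi u(0),\quad \dot u_h(0)=\Pi\dot u(0).$$
By (2), evaluating $\ddot u_h$ needs no global solve. When $F=0$, the energy $\|\dot u_h\|_h^2+g(u_h,u_h)$ is conserved.

**Theorem 6.** *Put $\rho=u-\Pi u$, $\theta=u_h-\Pi u$ and $\Theta^2=\|\dot\theta\|_h^2+g(\theta,\theta)$. Then*
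$$\Theta(t)\le\int_0^t\big(\|\ddot\rho-\rho\|_a+C_n\kappa\,E(\Pi\ddot u)\big).$$
*If $g(u,v)=(\nabla u,\nabla v)$ and $u\in C^3([0,t_*];\mathcal V)$, then also*
$$\max\Theta\le2\int_0^{t_*}\|\ddot\rho-\rho\|_a+Ch\Big(\max E(\Pi\ddot u)+\int_0^{t_*}E(\Pi\partial_t^3u)\Big),$$
*where $C$ depends only on $n$, $\kappa$ and $\|A\|_\infty$.*

*Proof.* Since $g(\rho,v)=-a(\rho,v)$ for $v\in V$,
$$a_h(\ddot\theta,v)+g(\theta,v)=a(\ddot\rho-\rho,v)-s(\Pi\ddot u,v).$$
Take $v=\dot\theta$. The left side becomes $\frac12\frac d{dt}\Theta^2$, and $\Theta(0)=0$. The first bound follows from Theorem 1(c) and $E(\dot\theta)\le\|\dot\theta\|_a\le\Theta$.

For the second, integrate by parts in time:
$$\tfrac12\Theta(t)^2=\int_0^ta(\ddot\rho-\rho,\dot\theta)-s(\Pi\ddot u,\theta)(t)+\int_0^ts(\Pi\partial_t^3u,\theta).$$
The Poincaré inequality on each cell gives $E(\theta)\le Ch\Theta$. Apply Theorem 1(c) at a time where $\Theta$ is maximal. ∎

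Note that $E(\Pi w)\le E(w)+\|w-\Pi w\|_a$. For smooth solutions, the energy error is therefore $O(h^r)$ with both Lagrange and Nédélec elements. With Lagrange elements and $H^2$ regularity, the $L^2$ error of $\Pi$ is $O(h^{r+1})$. The second bound then gives the optimal estimate $\|u-u_h\|_{L^2}=O(h^{r+1})$.

We next compare spectra. Let $Z$ be the kernel of $g$ in $V$, and let $Z^\perp$ be its $a$-orthogonal complement. Let $\tilde\mu_j$ and $\mu_j$ be the positive eigenvalues of $g$ relative to $a$ and $a_h$, in increasing order. For a subspace $S\subset Z^\perp$ put
$$\delta(S)=C_n\kappa\max\{E(v)^2:v\in S,\ g(v,v)=1\}.$$

**Theorem 7.** *For every $j$,*
$$0\le\mu_j^{-1}-\tilde\mu_j^{-1}\le\delta(Z^\perp).$$
*Suppose that $m\ge j$ and $\tilde\mu_j^{-1}-\tilde\mu_{m+1}^{-1}\ge2\delta(Z^\perp)$. Let $S$ be spanned by the Galerkin eigenvectors with indices $j,\dots,m$. Then $\mu_j^{-1}-\tilde\mu_j^{-1}\le2\delta(S)$.*

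*Proof.* The numbers $\mu_j^{-1}$ are the eigenvalues, relative to $g$ on $Z^\perp$, of the quadratic form $v\mapsto\min_{\zeta\in Z}\|v+\zeta\|_h^2$. This form lies between $a$ and $a+s$. The first claim follows from the min–max principle and Theorem 1(c).

For the second, let $v\in Z^\perp$ be orthogonal to the first $j-1$ Galerkin eigenvectors. Write $v=v_1+v_2$, with $v_1\in S$ and $v_2$ in the span of the later eigenvectors. Since $s(v,v)\le2s(v_1,v_1)+2s(v_2,v_2)$,
$$\begin{aligned}(a+s)(v,v)&\le\big(\tilde\mu_j^{-1}+2\delta(S)\big)g(v_1,v_1)+\big(\tilde\mu_{m+1}^{-1}+2\delta(Z^\perp)\big)g(v_2,v_2)\\&\le\big(\tilde\mu_j^{-1}+2\delta(S)\big)g(v,v).\end{aligned}$$
Apply the min–max principle again. ∎

This has three consequences.

- **Time step.** The leapfrog stability limit $2/\sqrt{\mu_{\max}}$ is at least as large as with the exact mass matrix.
- **No spurious modes.** On shape-regular meshes, Lagrange and Nédélec spaces have the discrete compactness property [23]. That is, as $h\to0$, every $g$-bounded sequence from the spaces $Z^\perp$ has an $L^2$-convergent subsequence. Since $E(v)\to0$ for each fixed $v\in L^2$, it follows that $\delta(Z^\perp)\to0$. So $\mu_j$ and $\tilde\mu_j$ have the same limit.
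- **Full eigenvalue accuracy.** Let $m$ be the last index of the limiting eigenvalue. If its eigenfunctions are smooth, the Galerkin eigenvectors approximate them to order $r$ [23]. Then $\delta(S)=O(h^{2r})$, and the Galerkin eigenvalue order $2r$ is preserved.

## 7. Proof of Theorem 2

Normalize the measure so that $|T|=1$.

**Part (a).** Let $\langle p,q\rangle_N$ be the average of $pq$ over $\mathcal N_N$. For $N\ge2r$ this is an inner product on $\mathcal P_{2r}$. By convergence of Riemann sums, it tends to the $L^2$ product as $N\to\infty$. Define $\gamma_N\in\mathcal P_{2r}$ by
$$\langle\gamma_N,q\rangle_N=\int_Tq\qquad\text{for all }q\in\mathcal P_{2r}.$$
The Gram matrices converge, so $\gamma_N\to1$ uniformly on $T$. Fix $N\ge2r$ with $\gamma_N>0$, and set $\omega_x=\gamma_N(x)/\#\mathcal N_N$. The rule $Q(p)=\sum_x\omega_xp(x)$ is positive and exact on $\mathcal P_{2r}$. It is symmetric because $\gamma_N$ is unique.

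The polynomial
$$\chi=\prod_{i=0}^n\prod_{j=0}^N(N\lambda_i-j)^2$$
is symmetric and positive almost everywhere. It vanishes on $\partial T$ and on $\mathcal N_N$. So for each $v\in\mathcal P_N$ there is a unique $\pi v\in\mathcal P_r$ with
$$\int_T\chi\,(\pi v)\,q=Q(vq)-\int_Tvq\qquad\text{for all }q\in\mathcal P_r .$$
Set $U=\{v+\chi\,\pi v:v\in\mathcal P_N\}$. This space is invariant under vertex permutations.

The function $u=v+\chi\,\pi v$ agrees with $v$ on $\mathcal N_N\cup\partial T$. This proves the first two properties. For $q\in\mathcal P_r$,
$$\int_Tuq=Q(vq)=Q(uq),$$
which is the third. Finally, $\pi v=0$ for $v\in\mathcal P_r$, because $Q$ is exact on $\mathcal P_{2r}$. Thus $\mathcal P_r\subset U$.

**Part (b).** Set
$$\beta(u,v)=\varepsilon\sum_{x\in\mathcal N_r\cap\partial T}u(x)v(x),\qquad m(u,v)=\int_Tuv-\beta(u,v).$$
Choose $\varepsilon>0$ so small that $m$ is positive definite on $\mathcal P_{r-1}$. Let $(q_j)$ be an $m$-orthonormal basis of $\mathcal P_{r-1}$, and put $\ell_j(v)=m(v,q_j)$.

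The boundary nodal values of a function in $U$ can be prescribed freely. They all vanish exactly on the subspace $\lambda_0\cdots\lambda_n\mathcal P_{r-1}$. On that subspace $\ell_j(v)=\int_Tvq_j$, and these moments are unisolvent. So the boundary values and the $\ell_j$ are degrees of freedom for $U$.

The inner product
$$\beta(u,v)+\sum_j\ell_j(u)\ell_j(v)$$
is diagonal in them. For $u\in\mathcal P_{r-1}$ we have $u=\sum_j\ell_j(u)q_j$, so the inner product equals $\beta(u,v)+m(u,v)=\int_Tuv$. ∎

**The assembled elements.** Let $A$ be piecewise constant, and use either $U\otimes X$ as the local space, with the constraints $C_f$. The traces are Lagrange polynomials, so admissibility is a separate condition at each boundary node. The mass matrix therefore has one block per node or interior functional. For scalar $H^1$ elements it is diagonal.

On the reference simplex, the new inner product is equivalent to the $L^2$ product. Their difference vanishes when either argument lies in $\mathcal P_{r-1}$. Consequently $a_h\simeq a$ and $|a_h(u,v)-a(u,v)|\le CE(u)E(v)$, with constants depending only on $n$ and $r$. These are the only properties used in the proof of Theorem 6. Its error bounds therefore also hold for these elements, up to such constants.

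## 8. Scope

Theorem 1 concerns straight simplices and complete polynomial spaces. It gives a sparse inverse whose blocks have the size of a vertex patch, rather than a diagonal matrix. The mixed methods keep order $r$ in the natural norms. As with the vertex rule, the additional $L^2$ order of the unlumped flux is not claimed. The constant $C_n$ has not been optimized, and no comparison of running times is made.

## References

1. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on simplicial grids*, arXiv:1805.09920.
2. M. F. Wheeler, I. Yotov, *A multipoint flux mixed finite element method*, SIAM J. Numer. Anal. 44 (2006).
3. F. Brezzi, M. Fortin, L. D. Marini, *Error analysis of piecewise constant pressure approximations of Darcy's law*, Comput. Methods Appl. Mech. Engrg. 195 (2006).
4. J. J. Lee, R. Winther, *Local coderivatives and approximation of Hodge Laplace problems*, arXiv:1610.07954.
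5. H. Egger, B. Radu, *A second order multipoint flux mixed finite element method on hybrid meshes*, arXiv:1812.03938.
6. H. Egger, B. Radu, *A second order finite element method with mass lumping for Maxwell's equations on tetrahedra*, arXiv:2002.05575.
7. I. Ambartsumyan, E. Khattatov, J. J. Lee, I. Yotov, *Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra*, arXiv:1710.06742.
8. J. J. Lee, *High order approximation of Hodge Laplace problems with local coderivatives on cubical meshes*, arXiv:1910.13059.
9. G. Cohen, P. Joly, J. E. Roberts, N. Tordjman, *Higher order triangular finite elements with mass lumping for the wave equation*, SIAM J. Numer. Anal. 38 (2001).
10. S. Geevers, W. A. Mulder, J. J. W. van der Vegt, *New higher-order mass-lumped tetrahedral elements for wave propagation modelling*, arXiv:1803.10065.
11. W. A. Mulder, *Quadrature rules for the mass and stiffness matrices of finite elements for the wave equation on the 2-, 3- and 4-simplex*, arXiv:2607.04995.
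12. Y. Yang, X. Xie, *High order mixed finite elements with mass lumping for elasticity on triangular grids*, arXiv:2005.04386.
13. J. Appleton, B. Helenbrook, *A high-order lower-triangular pseudo-mass matrix for explicit time advancement of hp triangular finite element methods*, arXiv:1906.10774.
14. E. T. Chung, B. Engquist, *Optimal discontinuous Galerkin methods for the acoustic wave equation in higher dimensions*, SIAM J. Numer. Anal. 47 (2009).
15. L. Codecasa, B. Kapidani, J. Schöberl, M. Wess, *A higher-order dual cell method for time-domain Maxwell equations*, arXiv:2604.13921; see also arXiv:2312.14716.
16. M. Campos Pinto, Y. Güçlü, *Broken-FEEC discretizations and Hodge Laplace problems*, arXiv:2109.02553.
17. O. A. Krzysik, B. S. Southworth, G. A. Wimmer, *Broken-space additive Schwarz mass inverse approximations and (block) preconditioning*, arXiv:2607.12138.
18. L. Diening, J. Storn, T. Tscherpel, *On the Sobolev and $L^p$-stability of the $L^2$-projection*, arXiv:2008.01801.
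19. S. Li, W. Zheng, *Stable triangle projections for variable-degree tetrahedral spaces and uniform IPDG preconditioning*, arXiv:2606.08516.
20. D. N. Arnold, R. S. Falk, R. Winther, *Finite element exterior calculus: from Hodge theory to numerical stability*, Bull. Amer. Math. Soc. 47 (2010).
21. J. Hu, *Finite element approximations of symmetric tensors on simplicial grids in $\mathbb R^n$: the higher order case*, J. Comput. Math. 33 (2015); J. Hu, S. Zhang, *A family of symmetric mixed finite elements for linear elasticity on tetrahedral grids*, Sci. China Math. 58 (2015).
22. D. N. Arnold, R. S. Falk, R. Winther, *Mixed finite element methods for linear elasticity with weakly imposed symmetry*, Math. Comp. 76 (2007).
23. D. Boffi, *Finite element approximation of eigenvalue problems*, Acta Numer. 19 (2010).
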